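\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Question}[Prop]{Question}
\theoremstyle{definition}
\newtheorem*{def*}{Definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rmk}[Prop]{Remark}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\ISOM}{\mathbf{Isom}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\C}{\mathscr C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}

\title{Rigidity of subcategories of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
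\maketitle

\begin{abstract}\noindent
We prove that every equivalence between the categories of smooth schemes over two arbitrary bases is induced by a unique isomorphism of the bases. The same holds for flat schemes, for schemes locally of finite type, and for reduced, normal or regular schemes over bases of the same kind. This extends theorems of van Dobben de Bruyn, Mochizuki and Yuji. In characteristic $0$, or over normal integral bases, we prove it for \emph{every} Zariski local class of schemes that contains the base and is stable under forming affine lines. In characteristic $p$ this general statement is false, already for stable curves of genus $2$.
\end{abstract}

\section*{Introduction}

For categories $\C$ and $\mathscr D$, denote by $\ISOM(\C,\mathscr D)$ the groupoid of equivalences $\C\to\mathscr D$. Van Dobben de Bruyn \cite[Thm.~1]{vDdB} proved that $\ISOM(\Sch_{S'},\Sch_S)$ is equivalent to the set $\Isom(S,S')$, for all schemes $S$ and $S'$. His proof uses spectra of fields and valuation rings, as well as nilpotent thickenings. We show that much smaller categories, which need contain none of these, are just as rigid. Write $\Sch_S^P$ for the full subcategory of $S$-schemes with a property $P$.

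\begin{thm}\label{main}
Let $P$ be one of the properties
\begin{center}
smooth, \ flat, \ locally of finite presentation, \ locally of finite type,\\ reduced, \ normal, \ regular,
\end{center}
possibly combined with `separated'. Let $S$ and $S'$ be schemes, which in the last three cases are reduced, normal, or regular respectively. Then
\[
\Isom(S,S')\to\ISOM(\Sch^P_{S'},\Sch^P_S),\qquad f\mapsto f^*
\]
is an equivalence. This also holds for schemes of finite type if $S$ and $S'$ are quasi-separated, and for schemes or smooth schemes of finite presentation if $S$ and $S'$ are quasi-compact and quasi-separated (again with or without `separated').
\end{thm}

Schemes of finite type were treated by Mochizuki \cite[Thm.~1.7]{Moch} over locally Noetherian bases, and by Aizenbud and Gal \cite{AG} over $\Q$. The closest result without nilpotents is due to Yuji \cite[Thm.~A]{Yuji}. He treats combinations of `reduced', `quasi-compact', `quasi-separated' and `separated' over bases that are locally Noetherian and normal. We know of no earlier result for smooth schemes, even over a field.

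Theorem~\ref{main} follows from a statement about subcategories that are not specified in advance.

\begin{def*}
A strictly full subcategory $\C\subseteq\Sch_S$ is \emph{admissible} if it contains $S$, and for every $X\in\C$:
\begin{itemize}
\item $\A^1_X$ and $\mathbf G_{m,X}$ lie in $\C$;
\item the open subschemes of $X$ lying in $\C$ include the affine ones and are closed under finite unions.
\end{itemize}
It is \emph{local} if moreover it is closed under open subschemes and contains every $S$-scheme with an open cover by objects of $\C$. It has \emph{enough points} if for every point $x$ of an object $X$, there is a morphism $T\to X$ in $\C$ with $T$ integral that identifies the generic point of $T$ with $\Spec\kappa(x)$.
\end{def*}

For two admissible categories we sometimes impose the following condition.
\begin{itemize}
\item[$(*)$] Both are closed under open subschemes, or both consist of quasi-compact quasi-separated schemes.
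\end{itemize}

\begin{thm}\label{general}
Let $\C\subseteq\Sch_S$ and $\C'\subseteq\Sch_{S'}$ be admissible. Assume one of the following:
\begin{enumerate}
\item both are local, and $S$ is a $\Q$-scheme or $S$ and $S'$ are integral and normal;
\item both are closed under reduced closed subschemes;
\item both have enough points, and one of them is local or consists of schemes separated over the base;
\item $(*)$ holds, and one of them consists of smooth schemes and is closed under products over the base;
\item $(*)$ holds, and both contain every scheme that is finite locally free over one of their objects.
\end{enumerate}
Then $f\mapsto f^*$ is an equivalence from the set $\{f\in\Isom(S,S')\mid f^*\C'=\C\}$ to $\ISOM(\C',\C)$.
\end{thm}

Case (2) contains van Dobben de Bruyn's theorem. It also extends Yuji's equivalence to all reduced bases (quasi-separated if quasi-compactness is imposed on the objects). Case (1) for $\Spec\mathbf Z$ gives:

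\begin{cor*}
Every autoequivalence of a local admissible subcategory of $\Sch$ is uniquely isomorphic to the identity, and distinct such subcategories are inequivalent.
\end{cor*}

One would like to remove the hypothesis on the base from case (1). This is impossible.

\begin{thm}\label{counter}
For every prime $p$ there are stable curves $S$ and $S'$ of genus $2$ over $\F_{p^2}$, not isomorphic as schemes, and local admissible categories $\C\subseteq\Sch_S$ and $\C'\subseteq\Sch_{S'}$ that are equivalent. Both contain all smooth schemes over the base and consist of reduced schemes locally of finite type.
\end{thm}

So a category can fail to be rigid while lying between two rigid ones. We do not know whether closure under gluing can be removed from case (1); see Question~\ref{question}.

\subsection*{Strategy of proof}
As in \cite{AG}, the aim is to show that an equivalence preserves the affine line as a ring object. We do not characterise this object. Instead we view an equivalence as a single category with two affine lines, and compare them directly.

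A Hartogs argument shows that all open immersions are preserved as soon as $\Gm\to\A^1$ goes to an open immersion (Proposition~\ref{hartogs}). Once the topologies agree, there are locally defined maps between the two lines in both directions. If some composite has invertible derivative, differentiation produces a ring isomorphism between the lines (Proposition~\ref{pairing}). The only obstruction is Frobenius, which we exclude in Section~\ref{sheaf} and exploit in Section~\ref{twists}. Cases (4) and (5) are treated in Section~\ref{cogroups}; the latter adapts the cogroup argument of \cite[\S4]{vDdB}, which goes back to Beck \cite{Beck}.

\subsection*{Notation and conventions}
Schemes lie in a fixed universe, rings are commutative and unital, and sets are regarded as discrete categories. We write $|X|$ for the underlying space of $X$. A point is \emph{locally closed} if it is closed in some open subset. Every nonempty closed subset of a scheme contains such a point.

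\section{Admissible categories}\label{admissible}

In Sections \ref{admissible}--\ref{cogroups} we fix admissible categories $\C\subseteq\Sch_S$ and $\C'\subseteq\Sch_{S'}$ and an equivalence $F\colon\C\to\C'$, written $X\mapsto X'$. We regard them as one category, whose objects have two underlying schemes. Geometric terms refer to $X$ unless a prime is displayed. Each statement has a \emph{mirror image}, obtained by exchanging $\C$ and $\C'$. Each statement also applies to the slices $\C/X\simeq\C'/X'$, which are admissible over $X$ and $X'$. Note that $X$ is empty if and only if $X'$ is.

Put $\Oo(X)=\Gamma(X,\Oo_X)$ and $\Oo'(X)=\Gamma(X',\Oo_{X'})$. These functors are represented by ring objects $L$ and $R$, where
\[
L=\A^1_S,\qquad R'=\A^1_{S'}.
\]
Let $e\colon S\to R$ be the zero section, and let $G\to R$ be the subobject of units, so that $G'=\mathbf G_{m,S'}$. Products are taken in $\C$. Thus $X\times L=\A^1_X$ and $(X\times R)'=\A^1_{X'}$, but $X\times R$ may differ from the scheme $X\times_SR$.

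\begin{Lemma}\label{test}
\begin{enumerate}
\item An $S$-morphism between open subschemes of objects of $\C$ is an isomorphism if it is bijective on $T$-points for all $T\in\C$. In particular, a base change in $\C$ of an open immersion, if it exists, is the usual inverse image.
\item A monomorphism $U\to X$ in $\C$ is an open immersion if each point of its image has an affine open neighbourhood that factors through $U$.
\item If $\C$ has enough points and $x\in X\in\C$ is locally closed, then $\Spec\kappa(x)\in\C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1) and (2), the lifts of affine opens are unique, so they glue to an inverse over the (open) image. In (3), take $T\to X$ as in the definition. Shrink $T$ to an affine scheme mapping to an open subset in which $x$ is closed. Then $T\to X$ factors through $\Spec\kappa(x)$, so $\kappa(x)\subseteq\Oo(T)\subseteq\kappa(x)$.
\end{proof}

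\begin{Lemma}\label{unique}
The functor $\Oo$ from $\C$ to rings has no nontrivial automorphisms. Neither does the forgetful functor $\C\to\Sch$.
\end{Lemma}

\begin{proof}
An automorphism of $\Oo$ is an automorphism of the ring scheme $L$. Locally on $S$ it is a polynomial $f=\sum c_it^i$ with $f(st)=f(s)f(t)$ and $f(1)=1$. The $c_i$ are then orthogonal idempotents with sum $1$, so locally $f=t^n$, and invertibility forces $n=1$. An automorphism of the forgetful functor induces one of $\Oo$. It is therefore trivial on affine objects, and by naturality on all objects.
\end{proof}

\begin{Def}
We call $F$ \emph{topological} if $F$ preserves and reflects open immersions and there are homeomorphisms $|X|\cong|X'|$ natural in $X$. We call $F$ \emph{geometric} if there are isomorphisms of schemes $X\cong X'$ natural in $X$. An object $X$ is \emph{good} if $\Oo\cong\Oo'$ as functors from $\C/X$ to rings.
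\end{Def}

\begin{Lemma}\label{geometric}
If $F$ is topological and $S$ is good, then $F$ is geometric.
\end{Lemma}

\begin{proof}
The opens of $X$ lying in $\C$ form a basis of $|X|=|X'|$. On this basis the two structure sheaves are isomorphic, naturally in $X$.
\end{proof}

\begin{Rmk}
The axiom on finite unions cannot be dropped. Let $S'=\A^2_\Q$ and $S=S'\setminus\{0\}$. Restriction to $S$ is fully faithful on smooth affine $S'$-schemes, since functions on a normal scheme extend across codimension $2$. This category and its essential image satisfy all the other axioms of admissibility, but $S\not\cong S'$.
\end{Rmk}

\section{Topology}\label{topology}

We first reduce the comparison of topologies to the single morphism $G\to R$ (Corollary~\ref{top}). We then give criteria for this morphism to be an open immersion.

\begin{Prop}\label{hartogs}
If $G\to R$ is an open immersion, then $F$ preserves and reflects open immersions.
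\end{Prop}

\begin{proof}
Let $U\to X$ be an open immersion in $\C$. Put $Y=X\times R\times R$, so $Y'=\A^2_{X'}$, with coordinates $t_1,t_2$. By Lemma~\ref{test}(1), the objects
\[
Y_1=X\times G\times R,\qquad Y_2=X\times R\times G,\qquad Y_3=U\times R\times R
\]
are open subschemes of $Y$. Their union $W$ lies in $\C$. The monomorphism $j\colon W'\to\A^2_{X'}$ of $\C'$ has sections over $D(t_1)$ and $D(t_2)$, so it is an isomorphism away from the zero section.

Let $u\in U'$ have image $x\in X'$. We claim that $j$ has a section near $(x,0)$. Choose an affine open $N\subseteq W'$ containing the image of $(u,0)\in Y_3'$ and lying over an affine open $\Spec B\subseteq X'$. Then $j$ identifies $N^\circ=N\setminus V(t_1,t_2)$ with an open subset of $\A^2_B$. Let $J\subseteq B[t_1,t_2]$ be the ideal of its complement. The inverse image of $N$ under $\A^2_{\kappa(u)}\to Y_3'\to W'$ is a neighbourhood of the origin. Hence the origin is an isolated point of $V(J)\cap\A^2_{\kappa(x)}$.

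By prime avoidance, there are $f_1,f_2\in J$ whose common zero locus in $\A^2_{\kappa(x)}$ has the origin as an isolated point. On this fibre, the map $(f_1,f_2)\colon\A^2_B\to\A^2_B$ is quasi-finite at the origin, hence flat there. By the fibrewise criterion and openness of flatness \cite[11.3.10, 11.3.1]{EGA}, it is flat on an affine neighbourhood $\Omega$ of $(x,0)$. Functions on $\A^2_B\setminus V(t_1,t_2)$ extend uniquely to $\A^2_B$, so flat base change gives
\[
\Gamma(\Omega,\Oo)=\Gamma(\Omega\setminus V(f_1,f_2),\Oo).
\]
As $N$ is affine, the inclusion $\Omega\setminus V(f_1,f_2)\subseteq N^\circ\subseteq N$ extends to $\Omega\to N$. By the same equality, this is a section of $j$, which proves the claim.

Restricting to the zero section, we find an affine neighbourhood $T'\subseteq X'$ of $x$ such that the zero section $T\to Y$ factors through $W$. No nonempty affine open $T_1\subseteq T$ maps to $Y_1$ or $Y_2$, since $0$ is not a unit in $\Oo'(T_1)$. So $T$ maps to $Y_3$, and $T\to X$ factors through $U$. By Lemma~\ref{test}(2), $U'\to X'$ is an open immersion.

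Thus $F$ preserves open immersions. For $\mathbf G_{m,S}\to L$ this is the mirror image of the hypothesis, so $F$ also reflects them.
\end{proof}

\begin{Cor}\label{top}
Assume that $G\to R$ is an open immersion, and that either $(*)$ holds or both categories have enough points. Then $F$ is topological.
\end{Cor}

\begin{proof}
The opens of $X$ lying in $\C$ form a basis $\mathcal B(X)$, and Proposition~\ref{hartogs} gives an isomorphism of posets $\mathcal B(X)\cong\mathcal B(X')$. We check that it preserves the relation $U=\bigcup U_i$, where $U_i\subseteq U$.

If the categories are closed under open subschemes, the relation says that $U$ is the supremum of the $U_i$. If all objects are quasi-compact, it says that $U$ is the supremum of finitely many $U_i$. If there are enough points, it says that for each $T\to U$ with $T\ne\varnothing$, there is $T_1\to T$ with $T_1\neq\varnothing$ such that $T_1\to U$ factors through some $U_i$.

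So the lattices of open subsets of $X$ and $X'$ are isomorphic. Since schemes are sober, this gives a homeomorphism. It is natural, because a morphism has image in $U\in\mathcal B(X)$ exactly when it factors through $U$.
\end{proof}

\begin{Lemma}\label{local}
If $\C'$ is local, then $G\to R$ is an open immersion.
\end{Lemma}

\begin{proof}
Let $Z'\in\C'$ be the affine line with countably many origins. It comes with inclusions $\sigma_i\colon R\to Z$ for $i\ge0$ and a common retraction $\pi\colon Z\to R$. For $i\neq j$, the equaliser of $\sigma_i$ and $\sigma_j$ in $\C$ is $G$.

Let $x\in R$ be in the image of $G$, so that $z=\sigma_i(x)$ is independent of $i$. Choose affine neighbourhoods $V_1$ and $V$ of $z$ in $Z$ with $V\subseteq V_1\cap\pi^{-1}\sigma_0^{-1}(V_1)$. The base change $X_i$ of $V\to Z$ along $\sigma_i$ exists in $\C$, since it exists in $\C'$. By Lemma~\ref{test}(1), it is the open neighbourhood $\sigma_i^{-1}(V)$ of $x$. Both $\sigma_i$ and $\sigma_0$ map $X_i$ into $V_1$. If they agree on $X_i$ for some $i>0$, then $X_i$ factors through $G$, as required for Lemma~\ref{test}(2).

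Otherwise, for every $i>0$ there is $h_i\in\Oo(V_1)$ such that
\[
f_i=\sigma_i^*h_i-\sigma_0^*h_i\in\Oo(X_i)
\]
is nonzero. Put $f_0=0$. The schemes $(X_i\times L)'$ form an open cover of $(V\times L)'$. Their overlaps lie over $G'$, where all the $f_i$ vanish. So the morphisms $f_it^i\colon X_i\times L\to L$ glue in $\C'$ to a morphism $V\times L\to L$. This is a polynomial in $\Oo(V)[t]$ that pulls back to $f_it^i$ for every $i$, which is absurd.
\end{proof}

\begin{Lemma}\label{closedzero}
If both categories have enough points and $e$ is a closed immersion, then $G\cong R\setminus e(S)$ over $R$.
\end{Lemma}

\begin{proof}
Let $b\colon T\to R$ be a morphism in $\C$. Since $\C'$ has enough points, $b\in\Oo'(T)$ is a non-unit if and only if it vanishes on some nonempty $T_1\to T$. Since $\C$ has enough points and $e(S)$ is closed, this happens if and only if the image of $b$ meets $e(S)$. Now apply Lemma~\ref{test}(1).
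\end{proof}

\begin{Lemma}\label{reduced}
If both categories are closed under reduced closed subschemes, then they have enough points and $e$ is a closed immersion.
\end{Lemma}

\begin{proof}
The first statement is clear. Let $H\in\C$ be the closure of $e(S)$ with its reduced structure, and let $y\in\Oo'(H)$ be the inclusion $H\to R$. As $e$ is an immersion, $e(S)$ is open and dense in $H$, and $y$ vanishes on it. Suppose that $H\ne e(S)$. Choose a locally closed point $h\in H\setminus e(S)$, and put $T=\Spec\kappa(h)\in\C$.

The zero section of $T\times R\to T$ is a rational point, hence closed. By Lemma~\ref{closedzero} and Corollary~\ref{top}, $F$ is topological on $\C/T$. So $T'$ is a point, and $|T\times R|\cong|\A^1_{T'}|$ is quasi-compact.

The powers $y^n\colon H\to R$ send $h$ into the image of $T\times R\to R$. Hence for some $0<n<m$, the points $y^n(h)$ and $y^m(h)$ lie in a common affine open of $R$. Let $H_1\subseteq H$ be an affine neighbourhood of $h$ that is mapped into this open by both. The two maps agree on a dense open of the reduced scheme $H_1$, so $y^n=y^m$ in $\Oo'(H_1)$. Therefore $y^r$ is idempotent for some $r>0$.

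Define $\epsilon\in\Oo(H_1)=\Hom(H_1',L')$ to be the section $0$ where $y^r=0$, and the section $1$ where $y^r=1$. It vanishes on the dense open $H_1\cap e(S)$, so $\epsilon=0$, and hence $y^r=0$ on $H_1$. Then $y$ vanishes on the nonempty object of $\C/T$ corresponding to $T'_{\mathrm{red}}$. This means that $h\in e(S)$, a contradiction.
\end{proof}

\section{Structure sheaf}\label{sheaf}

In this section $F$ is topological, and we give conditions for $S$ to be good. We regard $\Oo$ and $\Oo'$ as two sheaves on each space $|X|=|X'|$. By gluing morphisms, $F$ extends to all open subschemes of objects. So we may assume that $\C$ and $\C'$ are closed under open subschemes; this preserves admissibility and having enough points.

\begin{Lemma}\label{descent}
If $S$ is covered by the images of good open subschemes $V_\alpha\subseteq L$, then $S$ is good.
\end{Lemma}

\begin{proof}
For $T\in\C$, the family $\{T\times_SV_\alpha\to T\}$ is an fppf covering in $\C$. Both $\Oo$ and $\Oo'$ satisfy descent for it, as they are represented by $S$-schemes. The isomorphisms $\Oo\cong\Oo'$ over $V_\alpha$ and $V_\beta$ agree over $V_\alpha\times_SV_\beta$ by Lemma~\ref{unique}, so they descend.
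\end{proof}

\begin{Prop}\label{pairing}
Let $V\subseteq L$ and $N\subseteq R$ be open, and let $\varphi\colon V\to N$ and $g\colon N\to L$ be morphisms. If the derivative of $g\varphi\in\Oo(V)$ is a unit, then $V$ is good.
\end{Prop}

\begin{proof}
Let $T\in\C$ and $P,Q\in\{L,R\}$. A \emph{germ} $P\to Q$ over $T$ is a morphism from a neighbourhood of the zero section of $T\times P$ to $Q$ that vanishes on the zero section. Germs can be added and composed. A germ $h\colon L\to L$ has a derivative $dh\in\Oo(T)$ at zero, and a germ $h\colon R\to R$ has a derivative $dh\in\Oo'(T)$. We identify elements of $\Oo(T)$ and $\Oo'(T)$ with the germs that multiply by them.

For germs $\gamma,\gamma_1,\gamma_2\colon R\to L$, $\psi\colon L\to R$ and $h\colon L\to L$, we have
\begin{equation}\label{rules}
d(\psi\circ(\gamma_1+\gamma_2))=d(\psi\gamma_1)+d(\psi\gamma_2),\qquad
d(\psi h\gamma)=d(\psi\circ dh\circ\gamma).
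\end{equation}
Indeed, let $\Phi(y,z)$ be a section of $\Oo'$ near the zero section of $T\times R\times R$. The derivative of $\Phi(y,y)$ at zero is the sum of those of $\Phi(y,0)$ and $\Phi(0,z)$. For the first rule, take $\Phi=\psi(\gamma_1(y)+\gamma_2(z))$. For the second, write $h(x)=x\,k(x)$, so that $k(0)=dh$, and take $\Phi=\psi\big(\gamma(y)\,k(\gamma(z))\big)$. The mirror images of \eqref{rules} hold as well.

Let $v\in\Oo(V)$ be the coordinate. Over $V$ we have germs
\[
\psi(x)=\varphi(v+x)-\varphi(v),\qquad \gamma(y)=g(\varphi(v)+y)-g(\varphi(v)),
\]
and $d(\gamma\psi)$ is a unit. Scale $\gamma$ so that $d(\gamma\psi)=1$. Define natural maps $\lambda\colon\Oo\to\Oo'$ and $\mu\colon\Oo'\to\Oo$ on $\C/V$ by
\[
\lambda(a)=d(\psi a\gamma),\qquad\mu(b)=d(\gamma b\psi).
\]
They are additive by \eqref{rules}. The chain rule and \eqref{rules} give
\begin{align*}
\lambda(a)\lambda(a_1)&=d(\psi\circ a\gamma\psi a_1\circ\gamma)=\lambda(aa_1),\\
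\mu\lambda(a)&=d(\gamma\psi a\gamma\psi)=a,\\
\lambda\mu(b)&=d(\psi\gamma b\psi\gamma)=\lambda(1)^2b.
\end{align*}
So $\lambda(1)$ is idempotent. On the open subset where it vanishes we have $1=\mu\lambda(1)=0$, so this subset is empty. Thus $\lambda(1)=1$, and $\lambda$ is a ring isomorphism.
\end{proof}

\begin{Lemma}\label{nonconstant}
Let $s\in S$, and let $\xi\in L$ and $\eta\in R$ be the generic points of the fibres over $s$. There are morphisms $\varphi$ from a neighbourhood of $\xi$ to $R$, and $g$ from a neighbourhood of $\eta$ to $L$, with $\varphi(\xi)=\eta$ and $g(\eta)=\xi$.
\end{Lemma}

\begin{proof}
Both fibres are homeomorphic to affine lines over fields. The origin $e(s)$ is a strict specialisation of $\eta$. So on an affine neighbourhood of $e(s)$ in $R$, there is a function $g$ vanishing at $e(s)$ but not at $\eta$. Then $g(\eta)$ is a strict generalisation of the origin in $L_s$, that is, $g(\eta)=\xi$. The mirror image gives $\varphi$.
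\end{proof}

\begin{Prop}\label{charzero}
If $S$ is a $\Q$-scheme, then $S$ is good.
\end{Prop}

\begin{proof}
In Lemma~\ref{nonconstant}, the function $g\varphi$ is nonconstant on $L_s$, so its derivative is a unit at $\xi$. Apply Proposition~\ref{pairing} and Lemma~\ref{descent}.
\end{proof}

\begin{Lemma}\label{generic}
If $S$ is integral, then some nonempty open subscheme of $S$ is good.
\end{Lemma}

\begin{proof}
Let $K$ be the function field of $S$. Consider all composites $g\varphi\in K(x)$, where $\varphi\colon V\to N$ is a morphism between nonempty opens of $L$ and $R$, and $g\in\Oo(N)$. If one of them has nonzero derivative, we conclude by Proposition~\ref{pairing} and Lemma~\ref{descent}.

Otherwise $K$ has characteristic $p>0$ by Lemma~\ref{nonconstant}, and all the composites lie in $K(x^p)$. The $S$-morphism $\Fr\colon L\to L$ given by $x\mapsto x^p$ is a homeomorphism, and $\Fr_*\Oo_L$ is free on $1,x,\dots,x^{p-1}$. So a section of $\Oo_L$ lying in $K(x^p)$ is the pullback under $\Fr$ of a unique section. It follows that for every open $V\subseteq L$, every morphism $V\to R$ factors uniquely through $V\to\Fr(V)$. In other words, $\Fr$ induces an isomorphism on the sheaves $\Oo'$. Then $\Fr'$ is an isomorphism, whereas $\Fr$ is not. This is a contradiction.
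\end{proof}

\begin{Prop}\label{points}
If both categories have enough points, then $S$ is good.
\end{Prop}

\begin{proof}
By Lemma~\ref{descent}, it suffices to show that each locally closed point $s\in S$ lies in the image of a good open of $L$. Shrinking $S$, we may assume that $s$ is closed. By Lemma~\ref{test}(3), there are subobjects $T$ and $T_1$ of $S$ such that $T$ and $T_1'$ are the spectra of the residue fields at $s$ of $S$ and $S'$ respectively.

We claim that $T\cong T_1$. The scheme $T'$ is a point, so its reduction is $T_2'$ for some $T_2\in\C$. The morphism $T_2\to T$ is faithfully flat, hence an epimorphism, so $\Oo'(T)\to\Oo'(T_2)$ is injective. (Epimorphisms are used in the same way in \cite[\S1]{Yuji}.) Thus $T'$ is reduced, and $T\to S$ factors through $T_1$. The claim follows by symmetry.

By Lemma~\ref{generic}, $T$ is good. So there is an isomorphism $\lambda\colon T\times L\to T\times R$, and both underlying schemes of this object are affine lines over fields. The map $T\times R\to R$ is a bijection onto the fibre over $s$, whose generic point we call $\eta$.

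Choose an integral $Z\in\C$ and $Z\to R$ identifying the generic point of $Z$ with $\Spec\kappa(\eta)$. As $Z$ is reduced and lies over the closed point $s$, this map factors through $T\times R$. Hence $\kappa(\eta)$ is the whole function field of $T\times R$. So $\lambda^{-1}$ is generically the restriction of a morphism $g$ from a neighbourhood of $\eta$ in $R$ to $L$.

By symmetry, $\lambda$ is generically the restriction of a morphism $\varphi$ from a neighbourhood in $L$ of the generic point $\xi\in L_s$ to $R$. Then $g\varphi$ restricts to the coordinate on $L_s$. Its derivative is a unit at $\xi$, and Proposition~\ref{pairing} applies.
\end{proof}

\begin{Prop}\label{normal}
If $S$ and $S'$ are integral and normal, then $S$ is good.
\end{Prop}

\begin{proof}
By Lemma~\ref{generic}, there is a ring isomorphism $\lambda\colon L\to R$ over a nonempty open $S^\circ\subseteq S$. Let $X$ be a nonempty open of $S$ or of $L$, with function field $K$. Restriction to $S^\circ$ followed by $\lambda^{-1}$ gives a ring map $\Oo'(X)\to K$. We claim that it lands in $\Oo(X)$.

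Let $b\in\Oo'(X)$ have image $a\in K$, and let $z\in X$. As $X$ is normal, it suffices to show that $v(a)\geq0$ for each valuation $v$ of $K$ whose ring dominates $\Oo_{X,z}$. Shrinking $X$ and replacing $b$ by $1+b$ if necessary, we may assume that $b$ is a unit.

Apply Lemma~\ref{nonconstant} over $X$ at $z$, to obtain $\varphi$ and $g$. For each $n\geq0$, the composite $h_n=g\circ b^n\circ\varphi$ fixes $\xi$. So it is an element of $\Oo_{X\times L,\xi}$ with nonconstant reduction in $\kappa(z)(x)$. Using $\lambda$, we regard $\varphi$ and $g$ as nonconstant rational functions over $K$; then $h_n=g(a^n\varphi)$.

Extend $v$ to the Gauss valuation on $K(x)$, and define valuations on $K(y)$ by
\[
w_n(Q)=v\big(Q(a^n\varphi)\big).
\]
The residue of $h_n$ is transcendental over the residue field of $v|_K$. Hence $w_n(P(g))=v(P(h_n))=v(P)$ for all $P\in K[x]$. So all the $w_n$ agree on $K(g)$, over which $K(y)$ is finite, and two of them are therefore equivalent. As they extend $v$ and take values in $v(K^\times)$, we have $w_n=w_m$ for some $n\ne m$. Evaluating at $y$ gives $v(a)=0$, which proves the claim.

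The claim and its mirror image show that $\Oo_S=\Oo_{S'}$ inside the common function field, so we may identify $S$ with $S'$. The claim also gives a map of sheaves of $\Oo_S$-algebras $\Oo'\to\Oo$ on $|L|$. This defines compatible morphisms $V\to V'$ for all affine opens $V'\subseteq L'$, which glue to an $S$-morphism $\theta\colon L\to L'$. Over $S^\circ$, the composite $\lambda'\theta\colon\A^1_S\to\A^1_S$ is the identity by construction.

Since $L=\A^1_S=R'$, we can view $\theta$ as a morphism $R'\to L'$. It corresponds to a morphism $R\to L$ in $\C$ extending $\lambda^{-1}$. By symmetry, $\lambda$ extends to $L\to R$. The two composites are endomorphisms of $L$ and of $R'$, which are the identity on a dense open and hence everywhere. So $L\cong R$, and this isomorphism respects the ring operations, again by density.
\end{proof}

\section{Ring schemes and cogroups}\label{cogroups}

We now treat cases (4) and (5) of Theorem~\ref{general}; here $F$ is not assumed to be topological. In the smooth case we use classical properties of algebraic rings, cf.\ \cite{Green}, whose short proofs we include.

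\begin{Prop}\label{smooth}
Assume $(*)$. If $\C$ consists of smooth $S$-schemes and is closed under products over $S$, then $F$ is geometric.
\end{Prop}

\begin{proof}
The object $R$ is a smooth ring scheme over $S$. Its scheme of units $R^\times=\{(y,z)\mid yz=1\}$ maps to $R$ by a monomorphism that is locally of finite presentation.

Let $\Spec B$ be an $S$-scheme and $I\subseteq B$ an ideal of square zero. The map $R(B)\to R(B/I)$ is surjective by smoothness. Its kernel has square zero, because multiplication $R\times R\to R$ vanishes on both axes and so has zero differential at the origin. Thus an element of $R(B)$ is a unit if its image is. So $R^\times\to R$ is an \'etale monomorphism, that is, an open immersion. By Lemma~\ref{test}(1) we have $G\cong R^\times$, and $F$ is topological by Corollary~\ref{top}.

Each fibre of $R$ is now homeomorphic to an affine line and has a rational point, so it is a smooth geometrically connected curve. The action of $R$ on its Lie algebra, a line bundle on $S$, defines a ring homomorphism $\rho\colon R\to L$.

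The additive group of a geometric fibre of $R$ is $\mathbf G_a$, $\Gm$ or an elliptic curve. Multiplication is a connected family of endomorphisms containing $0$ and $1$, which excludes the last two. So multiplication is a polynomial $m(x,y)$. It is linear in $y$ for $x$ in the dense open set of units, since automorphisms of $\mathbf G_a$ are linear. By commutativity $m=cxy$ with $c\neq0$, and $\rho(x)=cx$.

Thus $\rho$ is a fibrewise isomorphism of smooth $S$-schemes, hence an isomorphism \cite[17.9.5]{EGA}. Lemma~\ref{geometric} applies.
\end{proof}

\begin{Prop}\label{dual}
Assume $(*)$. If both categories contain all schemes finite locally free over their objects, then $F$ is geometric.
\end{Prop}

\begin{proof}
For $X\in\C$, let $D=X[\varepsilon]$ be the scheme of dual numbers, with zero section $\sigma\colon X\to D$. Its formation commutes with base change in $\C$. Let
\[
E=X[\varepsilon_1,\varepsilon_2]/(\varepsilon_1,\varepsilon_2)^2=D\amalg_XD.
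\]
Let $q_1,q_2\colon E\to D$ be the maps that are the identity on one copy of $D$ and collapse the other onto $\sigma$. Let $c\colon D\to E$ be given by $\varepsilon_i\mapsto\varepsilon$, so that $q_ic=\id$.

We claim that $D'$ is a split square-zero extension of $X'$. This is local on $X'$, so we may assume that $X'$ is affine and that $\sigma(X')$ lies in an affine open $V'\subseteq D'$. By $(*)$, the open $W'=q_1^{-1}V'\cup q_2^{-1}V'$ of $E'$ lies in $\C'$. Both copies of $D$ factor through $W$, so $W=E$ by the pushout property. Pulling back along $c$ gives $V'=D'$, so $D'$ is affine.

Let $M$ be the kernel of $\sigma^*\colon\Oo'(D)\to\Oo'(X)$. For $m,m_1\in M$, the element $q_1^*m\cdot q_2^*m_1$ vanishes on both copies of $D$, hence is zero. Applying $c^*$ gives $mm_1=0$, which proves the claim. By symmetry, the object $\tilde D$ with $\tilde D'=X'[\varepsilon]$ is a split square-zero extension of $X$.

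Each $a\in\Oo(X)$ therefore defines an endomorphism $[a]$ of $D$ and of $\tilde D$, by scaling the augmentation ideal. Likewise each $b\in\Oo'(X)$ defines an endomorphism $\langle b\rangle$. These commute with all $X$-morphisms preserving the sections, and with base change. Every $X$-endomorphism of $D$ preserving $\sigma$ is uniquely of the form $[a]$. So we can define natural maps $\rho\colon\Oo'\to\Oo$ and $\tilde\rho\colon\Oo\to\Oo'$ by
\[
\langle b\rangle=[\rho(b)]\ \text{ on }D,\qquad [a]=\langle\tilde\rho(a)\rangle\ \text{ on }\tilde D.
\]
The map $\rho$ is multiplicative and unital. It is additive because $([a],[a_1])\circ c=[a+a_1]$ and $(\langle b\rangle,\langle b_1\rangle)\circ c=\langle b+b_1\rangle$. The second formula holds because, locally on $X'$, the map $(\langle b\rangle,\langle b_1\rangle)\colon E\to D$ pulls back $m\in M$ to $q_1^*(bm)+q_2^*(b_1m)$.

Suppose that $X'$ is affine, and let $b=\tilde\rho(a)$. Each $m\in M$ defines a morphism $D\to\tilde D$ preserving the sections, by $\varepsilon\mapsto m$. Since $[a]=\langle b\rangle$ on $\tilde D$, we get $[a]^*m=bm$. So $[a]=\langle b\rangle$ on $D$, that is, $\rho\tilde\rho(a)=a$. Covering $X'$ by affines gives $\rho\tilde\rho=\id$ in general, and $\tilde\rho\rho=\id$ by symmetry.

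Hence $S$ is good. In particular $G\to R$ is isomorphic to $\mathbf G_{m,S}\to L$, and we conclude by Corollary~\ref{top} and Lemma~\ref{geometric}.
\end{proof}

\section{Frobenius twists}\label{twists}

We construct the categories of Theorem~\ref{counter} by gluing two branches along the perfections of their special fibres. The equivalence will change the gluing by Frobenius. (A twist along one branch of a node is used for a different purpose in \cite[Ex.~1.2]{AS}.)

Let $k=\F_{p^2}$, and let $C$ be an elliptic curve over $k$ with $j(C)\notin\F_p$. For a smooth $C$-scheme $Y$, write $\overline Y$ for its fibre over the origin.

\begin{Def}
Let $\tau$ be an automorphism of $k$. The category $\mathscr T_\tau$ consists of triples $(Y_1,Y_2,\alpha)$, where $Y_1$ and $Y_2$ are smooth $C$-schemes and
\[
\alpha\colon\overline Y_1^{\,\mathrm{perf}}\to\overline Y_2^{\,\mathrm{perf}}
\]
is an isomorphism lying over $\Spec\tau$. Morphisms are pairs of $C$-morphisms compatible with $\alpha$.

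To a triple we attach a ringed space $Y$. Its underlying space is $|Y_1|\amalg|Y_2|$ glued along $\alpha$. Its functions are the pairs $(f_1,f_2)$ whose restrictions to the perfections correspond under $\alpha$. The terminal triple gives a curve $S_\tau$, consisting of two copies of $C$ joined at a node.
\end{Def}

\begin{Lemma}\label{glue}
The ringed space $Y$ is a reduced scheme locally of finite type over $S_\tau$, and the resulting functor $\mathscr T_\tau\to\Sch_{S_\tau}$ is fully faithful. Its essential image $\C_\tau$ is local and admissible, and contains every scheme smooth over one of its objects.
\end{Lemma}

\begin{proof}
Near a glued point, choose affine opens $\Spec B_i\subseteq Y_i$ with the same trace on the glued locus. This is possible because principal opens of the perfections lift to principal opens of affine opens of $Y_i$. The coordinate rings $\overline B_i$ of the special fibres are reduced. So they are subrings of their common perfection $P$, and we put $Q=\overline B_1\cap\overline B_2$.

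Each $\overline B_i$ is finitely generated over $\F_p$, so $Q$ contains all its $p^n$-th powers for some $n$. Hence $Q$ is finitely generated, and $\Spec\overline B_i\to\Spec Q$ is a finite universal homeomorphism. Put
\[
B=B_1\times_PB_2=(B_1\times B_2)\times_{\overline B_1\times\overline B_2}Q.
\]
As $B_1\times B_2\to\overline B_1\times\overline B_2$ is surjective, $\Spec B$ is the corresponding pushout of ringed spaces \cite[Thm.~5.1]{Fer}. The formation of $Q$ commutes with localisation, so this pushout is an open part of $Y$. The ring $B_1\times B_2$ is finite over $B$, so $B$ is finitely generated by the Artin--Tate lemma. Thus $Y$ is a reduced scheme locally of finite type, with finite normalisation $Y_1\amalg Y_2$.

Let $Y\to Z$ be an $S_\tau$-morphism between two such schemes. Away from the node it gives maps $Y_i\setminus\overline Y_i\to Z_i$. They extend uniquely to $C$-morphisms $Y_i\to Z_i$, since $Y_i$ is normal, $Y_i\setminus\overline Y_i$ is dense, and $Z_i\to Z$ is finite. The extensions are compatible with $\alpha$, because $\alpha$ is the identification of both $\overline Y_i^{\,\mathrm{perf}}$ with the perfection of the fibre of $Y$ over the node. They also determine the given morphism, so the functor is fully faithful.

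Now let $Z\to Y$ be any smooth morphism, and put $Z_i=Z\times_YY_i$. Both $\overline Z_i$ map by universal homeomorphisms to the fibre of $Z$ over the node, so we obtain a triple. For an affine open $\Spec A\subseteq Z$ over $\Spec B$, flatness gives an exact sequence
\[
0\to A\to(A\otimes_BB_1)\times(A\otimes_BB_2)\to A\otimes_BP.
\]
The last ring is smooth over $P$, hence reduced, so it embeds in its perfection. Therefore $Z$ is the scheme attached to this triple, and $Z\in\C_\tau$. In particular $\C_\tau$ is admissible and closed under open subschemes.

Finally, suppose that an $S_\tau$-scheme has an open cover by objects of $\C_\tau$. By full faithfulness the corresponding triples glue, so the scheme lies in $\C_\tau$.
\end{proof}

\section{Proofs of main theorems}

It remains to assemble the results of the preceding sections.

\begin{proof}[Proof of Theorem~\ref{general}]
We first show that every equivalence $F\colon\C\to\C'$ is geometric. In cases (4) and (5), this is Propositions \ref{smooth} and~\ref{dual}, after exchanging $\C$ and $\C'$ if necessary.

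In case (1), $G\to R$ is an open immersion by Lemma~\ref{local}. In case (2), this follows from Lemmas \ref{reduced} and~\ref{closedzero}. In case (3), we may assume by symmetry that $\C'$ is local or that $R$ is separated over $S$; then it follows from Lemma \ref{local} or~\ref{closedzero}. So in these three cases $F$ is topological by Corollary~\ref{top}. Moreover $S$ is good, by Propositions \ref{charzero} and~\ref{normal} in case (1), and by Proposition~\ref{points} in cases (2) and (3). Hence $F$ is geometric by Lemma~\ref{geometric}.

Let $\theta_X\colon X\to X'$ be the natural isomorphisms, and put $f=\theta_S$. They give an isomorphism $\id\cong f^*F$. So $f^*\C'=\C$, and $f^*$ is quasi-inverse to $F$. This proves essential surjectivity.

For full faithfulness, view $f^*$ as composing structure morphisms with $f^{-1}$. An isomorphism $f^*\cong g^*$ is then an automorphism of the forgetful functor $\C'\to\Sch$, which is the identity by Lemma~\ref{unique}. Evaluating at $S'$ gives $f=g$.
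\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All the categories are admissible. For the finite type and finite presentation variants, this uses that an affine scheme is quasi-compact over any quasi-separated base. The condition $f^*\C'=\C$ always holds. We apply Theorem~\ref{general}, with or without separatedness.

Reduced schemes and schemes (locally) of finite type fall under case (2). The categories of normal and of regular schemes contain the spectra of all residue fields of their objects, and fall under case (3). Smooth schemes, of finite presentation or not, fall under case (4). Flat schemes and schemes (locally) of finite presentation fall under case (5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $\tau$ be the Frobenius automorphism of $k$. The absolute Frobenius of a perfect scheme is an automorphism and commutes with all morphisms. So composing $\alpha$ with it gives an isomorphism $\mathscr T_{\id}\cong\mathscr T_\tau$. By Lemma~\ref{glue}, the categories $\C_{\id}$ and $\C_\tau$ are equivalent and have the stated properties.

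Both $S_{\id}$ and $S_\tau$ are stable curves of genus $2$ over their field of global functions, which is isomorphic to $k$. The two components of $S_{\id}$ have equal $j$-invariants in this field. The components of $S_\tau$ have $j$-invariants $j(C)$ and $j(C)^p$, which differ. Hence $S_{\id}\not\cong S_\tau$ as schemes.
\end{proof}

The following case is left open.

\begin{Question}\label{question}
Let $\C$ and $\C'$ be admissible categories over $\Q$-schemes, closed under open subschemes but not necessarily under gluing. Is every equivalence between them geometric?
\end{Question}

By Corollary~\ref{top}, Proposition~\ref{charzero} and Lemma~\ref{geometric}, this is equivalent to asking whether $G\to R$ is always an open immersion.

\begin{thebibliography}{vDdB19}

\bibitem[AG18]{AG} A.~Aizenbud and A.~Gal, \emph{Autoequivalences of the category of schemes}. J.~Algebra \textbf{502} (2018), 497--505.

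\bibitem[AS23]{AS} P.~Achinger and J.~Stix, \emph{Topological rigidity of maps in positive characteristic and anabelian geometry}. arXiv:2310.11591.

\bibitem[Bec67]{Beck} J.~M.~Beck, \emph{Triples, algebras and cohomology}. PhD thesis, Columbia University, 1967.

\bibitem[EGA IV]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and~4. Publ. Math. IH\'ES \textbf{28} (1966) and \textbf{32} (1967).

\bibitem[Fer03]{Fer} D.~Ferrand, \emph{Conducteur, descente et pincement}. Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem[Gre64]{Green} M.~J.~Greenberg, \emph{Algebraic rings}. Trans. Amer. Math. Soc. \textbf{111} (1964), 472--481.

\bibitem[Moc04]{Moch} S.~Mochizuki, \emph{Categorical representation of locally Noetherian log schemes}. Adv. Math. \textbf{188} (2004), 222--246.

\bibitem[vDdB19]{vDdB} R.~van Dobben de Bruyn, \emph{Automorphisms of categories of schemes}. arXiv:1906.00921.

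\bibitem[Yuj22]{Yuji} T.~Yuji, \emph{Category-theoretic reconstruction of schemes from categories of reduced schemes}. arXiv:2203.04447.

\end{thebibliography}
\end{document}
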